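\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lap}{Lap}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{A Short Proof of Intrinsic-Dimensional Wasserstein Guarantees\\ for PrivTree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
He \cite{he2026} showed that the PrivTree partition with noisy leaf masses yields an $\eps$-differentially private synthetic measure with 1-Wasserstein error $\widetilde O_d((\eps n)^{-1/d})$ for any $n$ points in $[0,1]^d$, $d\ge2$.
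The error drops to $\widetilde O_{d,s}((\eps n)^{-1/s})$ when the covering numbers of the data grow with exponent $s>2$.
We give a short, self-contained proof of the whole theorem, for the same mechanism.

The proof compares histograms one depth at a time.
At depth $k$, a single number, $k$ times the number of occupied cells, controls both the mass that the tree misplaces and the noise added to it.
Summing over the depths gives one inequality that contains all the rates.
It also saves a factor of order $s$ in the intrinsic-dimensional bound.
\end{abstract}

\section{Introduction}

A differentially private synthetic measure is a randomized substitute for a sensitive data set.
Anything computed from it inherits its privacy guarantee \cite{dwork2014}.
If it is close to the empirical measure in the 1-Wasserstein distance, then it also reproduces all Lipschitz averages of the data at once.
For $n$ arbitrary points in $[0,1]^d$, $d\ge2$, and a fixed privacy budget, the best possible error has order $n^{-1/d}$ \cite{boedihardjo2024,he2023}.

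Better rates are possible for data of a lower dimension $s$.
The exponent $1/s$ was obtained for affine subspaces in \cite{he2025}, and the exponent $1/(s+1)$ for nonlinear sets in \cite{donhauser2024}.
He \cite{he2026} reached $1/s$ assuming only a bound on covering numbers.
The mechanism of that paper builds an adaptive partition with the PrivTree algorithm of Zhang, Xiao and Xie \cite{zhang2016}, adds Laplace noise to the leaf masses, and projects the result onto the probability measures.
The purpose of this note is to simplify its analysis.

\subsection{Main results}

The mechanism is recalled in Algorithm~\ref{alg:main}.
It runs on either a fixed or a randomly shifted grid, and it is not told the intrinsic dimension.
Let $\mu_n$ be the empirical measure of the data set $X\subseteq[0,1]^d$, and let $N(X,r)$ be the least number of Euclidean balls of radius $r$ that cover $X$.
The letter $C$ denotes universal constants.
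The following statement contains \cite[Theorem~1.1]{he2026}.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and $\eps n>2$, and let $\widehat\nu$ be the output of Algorithm~\ref{alg:main}.
\begin{enumerate}
\item[(i)] On either grid, $\widehat\nu$ is $\eps$-differentially private and has at most $8\eps n$ atoms in expectation.
\item[(ii)] On either grid and for every data set,
\[
    \E W_1(\mu_n,\widehat\nu)\le C\sqrt d
    \begin{cases}
        (\eps n)^{-1/2}, & d=1,\\
        (\eps n)^{-1/2}\log(\eps n), & d=2,\\
        \bigl(\log(\eps n)/(\eps n)\bigr)^{1/d}, & d\ge3.
    \end{cases}
\]
\item[(iii)] Let $2<s\le d$ and $1\le A<\eps n$. If $N(X,r)\le Ar^{-s}$ whenever $(A/(\eps n))^{1/s}\le r\le1$, then on the shifted grid
\[
    \E W_1(\mu_n,\widehat\nu)\le\frac{Cd^{3/2}}{s-2}\left(\frac{Ad\log(\eps n)}{\eps n}\right)^{1/s}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Discussion.}
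\emph{Idea of the proof.}
We never follow a data point down to its leaf.
Instead we fix a depth $k$, at which $N_k$ cells contain data, and ask how wrong the histogram on the depth-$k$ cells is.
The tree misplaces mass only in occupied cells that it fails to reach, and each such cell costs $O(k/(\eps n))$ in expectation.
The noise is spread over the top $k$ levels of the tree, whose expected size is at most a constant times the number of ancestors of occupied cells.
So both errors are governed by $kN_k$, and we obtain
\begin{equation}\label{eq:intro}
    \E W_1(\mu_n,\widehat\nu)\le C\sqrt d\,\sum_{j\ge1}2^{-j}\min\left\{1,\frac{dj\,N_{dj}}{\eps n}\right\}^{1/2}
\end{equation}
for every data set.
What remains is to sum geometric series.
(For $d=2$ we keep the two errors apart for one more line, to save a factor $\sqrt{\log(\eps n)}$.)

\emph{Dependence on the dimension.}
The constant in \cite[Theorem~6.2]{he2026} has order $d^{3/2}(1+1/(s-2))$, which is $s-1$ times the one in (iii).
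In particular, (iii) has the prefactor $O(\sqrt d)$ when $s=d$, as (ii) does.
The logarithmic factors are the same as in \cite{he2026}.

\paragraph{Comparison with existing results.}
In \cite{he2026}, the resolution error is bounded by coupling PrivTree with a deterministic soft-threshold tree.
That tree is analyzed by H\"older's inequality and Kraft's identity for arbitrary data, and by its stopping-depth distribution for low-dimensional data.
Here one union bound (Lemma~\ref{lem:resolution}) replaces all of this.
The size of the tree is found there by a branching-process computation, and the occupancy of the leaf representatives by a separate recurrence over levels.
Here both come from one inequality (Lemma~\ref{lem:size}).
We also do not need the worst-case Laplacian complexity bound of \cite{he2023}, since the worst-case rates are instances of the same estimate as the intrinsic ones.

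Several ingredients are borrowed.
From \cite{he2026} we keep the notion of a heavy cell and the bound on their total number (Proposition~5.4 there), the Cauchy--Schwarz treatment of the noise (Proposition~3.2 and Theorem~5.9), and the averaging over the shift (Lemma~6.1), which we use at a larger radius.
That the noise inflates a PrivTree only by a constant factor goes back to \cite[Lemma~3.2]{zhang2016}.
Bounding $W_1$ by dyadic histograms is classical \cite{indyk2003,dereich2013,weed2019}.
In \cite{he2026} this chaining is applied to the noise alone, and we apply it to both errors.

Level-by-level bounds have also been used for other private mechanisms, by Feldman, McMillan, Sivakumar and Talwar \cite{feldman2024} for i.i.d.\ data, and by Zare Moayedi, Asadi, Yassaee and Aminian \cite{moayedi2026}.
The latter paper prunes the mechanism of \cite{he2023} and selects its depth and noise schedule with the exponential mechanism.
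For fixed geometry and privacy budgets, it attains the exponent $1/s$ with no logarithm for integers $s\ge2$, under an external packing condition at all scales.
Its mechanism and its hypothesis both differ from those of Theorem~\ref{thm:main}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:algorithm} describes the mechanism.
Section~\ref{sec:accuracy} proves \eqref{eq:intro} and parts (i) and (ii).
Section~\ref{sec:shift} proves part (iii).
For completeness, Appendix~\ref{app:privacy} reproves the privacy of PrivTree, which \cite{he2026} quotes from \cite{zhang2016}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Wasserstein distance and empirical measures}

Let $\Omega=[0,1]^d$ with the Euclidean metric.
The data $X_1,\dots,X_n\in\Omega$ are deterministic, and $\mu_n=\frac1n\sum_i\delta_{X_i}$.
Let $\cF$ be the set of $1$-Lipschitz functions $f:\Omega\to[-\sqrt d,\sqrt d]$.
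For a finite signed measure $\rho$ on $\Omega$, put
\[
    \|\rho\|_\cF=\sup_{f\in\cF}\left|\int f\,d\rho\right|.
\]
Since $\Omega$ has diameter $\sqrt d$, Kantorovich--Rubinstein duality \cite{villani2009} reads $W_1(\mu,\nu)=\|\mu-\nu\|_\cF$ for probability measures $\mu,\nu$ on $\Omega$.

\subsection{Differential privacy}

A mechanism is \emph{$\eps$-differentially private} if adding or removing one data point changes the probability of each output event by a factor of at most $e^\eps$.
Let $\Lap(b)$ be the law with density $e^{-|x|/b}/(2b)$; its variance is $2b^2$.
We use three standard facts \cite{dwork2014}.
Adding independent $\Lap(1/\eps)$ variables to the counts of disjoint sets is $\eps$-differentially private.
Privacy budgets add under adaptive composition.
Post-processing costs no privacy.

\subsection{Binary partition tree}

The root cell is $Q_0=\Omega$ on the \emph{fixed grid}.
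On the \emph{shifted grid} it is $Q_0=[0,2]^d-U$, where $U$ is uniform on $[0,1]^d$, public, and independent of the data.
In both cases $Q_0\supseteq\Omega$.
A cell of depth $k$ has two children, obtained by halving it in coordinate $1+(k\bmod d)$, with boundary points assigned by a fixed rule.
The $2^k$ cells of depth $k$ form a partition $\cD_k$ of $Q_0$, and those in $\cD_{dj}$ are cubes of side at most $2^{1-j}$.

The $\ell_1$ norm of the depth-$k$ histogram of $\rho$ is
\[
    \|\rho\|_k=\sum_{R\in\cD_k}|\rho(R)|.
\]
We use the following form of the classical dyadic bound; compare \cite[Proposition~1]{weed2019}.

\begin{lemma}[Dyadic bound]\label{lem:dyadic}
Every finite signed measure $\rho$ on $\Omega$ satisfies $\|\rho\|_\cF\le6\sqrt d\,\sum_{j\ge1}2^{-j}\|\rho\|_{dj}$.
\end{lemma}

\begin{proof}
Let $f\in\cF$ and $f_0=0$.
For $j\ge1$, define $f_j$ on each nonempty set $R\cap\Omega$, $R\in\cD_{dj}$, to be the value of $f$ at one point of that set.
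Then $\|f-f_j\|_\infty\le2\sqrt d\,2^{-j}$ for all $j\ge0$.
Thus $f=\sum_{j\ge1}(f_j-f_{j-1})$ uniformly, and the $j$th term is constant on the cells of $\cD_{dj}$ and bounded by $6\sqrt d\,2^{-j}$.
Integrate term by term.
\end{proof}

\subsection{Intrinsic dimensions}

The geometry of the data will enter only through the numbers of occupied cells,
\[
    N_k=\E\,\#\{R\in\cD_k:\mu_n(R)>0\}.
\]
The expectation is over the shift, if there is one.
Always $1\le N_k\le2^k$, and $s$-dimensional data should have $N_{dj}$ of order $2^{sj}$.

\section{The private synthetic measure}\label{sec:algorithm}

From now on, with $\log$ the natural logarithm,
\[
    M=\eps n>2,\qquad \sigma=\frac6M,\qquad \delta=\sigma\log2 .
\]
Attach to every cell $Q$ an independent variable $\xi_Q\sim\Lap(\sigma)$.
We say that a cell $Q$ of depth $k$ \emph{passes} if
\begin{equation}\label{eq:test}
    \max\{\mu_n(Q)-k\delta,\,-\delta\}+\xi_Q>0 .
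\end{equation}
This is the PrivTree test.
By the choice of $\delta$,
\begin{equation}\label{eq:tails}
    \Prob\{\xi_Q>\delta\}=\tfrac14,
    \qquad
    \Prob\{\xi_Q\le t\delta\}\le2^{t-1}\quad\text{for all }t\in\mathbb R .
\end{equation}
The second bound is an equality for $t\le0$, and for $t>0$ it says $1-2^{-t-1}\le2^{t-1}$.

\begin{algorithm}[H]
\caption{Private synthetic measure from PrivTree \cite{zhang2016,he2026}}\label{alg:main}
\begin{algorithmic}[1]
\Require Empirical measure $\mu_n$, privacy budget $\eps$, and the choice of fixed or shifted grid
\State Starting from $Q_0$, split each cell that is reached and passes. Call the resulting tree $\cT$.
\State Let $\cL$ be the set of leaves that meet $\Omega$. For $Q\in\cL$, pick $y_Q\in Q\cap\Omega$ by a data-independent rule.
\State Set $\widetilde\nu\gets\sum_{Q\in\cL}(\mu_n(Q)+\lambda_Q)\,\delta_{y_Q}$, with fresh independent $\lambda_Q\sim\Lap(2/M)$.
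\State \Return a probability measure $\widehat\nu$ on $\{y_Q:Q\in\cL\}$ that minimizes $\|\widetilde\nu-\widehat\nu\|_\cF$.
\end{algorithmic}
\end{algorithm}

On the fixed grid this is the mechanism of \cite[Theorem~5.7]{he2026}, and on the shifted grid it is that of \cite[Theorem~6.2]{he2026}.
There the data are translated instead of the grid, and cells that miss $\Omega$ are dropped as soon as they appear; neither difference affects the output.
Line~4 is the same projection as in \cite{he2026}, because every $1$-Lipschitz function from $\{y_Q\}$ to $[-\sqrt d,\sqrt d]$ extends to a member of $\cF$.
As in \cite{he2026}, the normalizing constant $n$ is treated as a public parameter, kept the same for adjacent data sets.
Remark~\ref{rem:n} removes this convention.

Let $\nu=\sum_{Q\in\cL}\mu_n(Q)\delta_{y_Q}$ be the noiseless version of $\widetilde\nu$.
It competes in line~4, so $\|\widetilde\nu-\widehat\nu\|_\cF\le\|\widetilde\nu-\nu\|_\cF$.
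Hence
\begin{equation}\label{eq:split}
    W_1(\mu_n,\widehat\nu)\le\|\mu_n-\nu\|_\cF+2\|\widetilde\nu-\nu\|_\cF .
\end{equation}
The two terms are the \emph{resolution error} and the \emph{noise error}.

\section{Accuracy of the PrivTree measure}\label{sec:accuracy}

\subsection{Termination and size}

Let $\cT_k$ be the set of nodes of $\cT$ of depth at most $k$.

\begin{lemma}[Size of the tree]\label{lem:size}
We have $\E|\cT|\le8M$, and $\E|\cT_k|\le6kN_k$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Call a cell $Q$ of depth $i$ \emph{heavy} if $\mu_n(Q)>(i-1)\delta$, and let $H_k$ be the number of heavy cells of depth less than $k$.
Given the grid, any other cell passes with probability $1/4$ by \eqref{eq:tails}, independently of whether it is reached.
The set $\cT_k$ consists of the root and two children for each split node of depth less than $k$.
Therefore
\[
    \E|\cT_k|\le1+2\,\E H_k+\tfrac12\,\E|\cT_k|,
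    \qquad\text{that is,}\qquad
    \E|\cT_k|\le2+4\,\E H_k .
\]

We bound $H_k$ by counting ancestors.
A heavy cell has positive mass, so if its depth is less than $k$, it is one of the $k$ proper ancestors of an occupied cell of $\cD_k$.
This gives $\E H_k\le kN_k$ and the second claim.

Next, there are finitely many heavy cells, and each contains one that is minimal under inclusion.
The minimal ones are disjoint, and a minimal one $Q$ of depth $i\ge2$ lies in exactly $i-1<\mu_n(Q)/\delta$ cells of depth at least $2$.
Adding the three cells of depths $0$ and $1$ gives $H_k\le3+1/\delta$.
Letting $k\to\infty$, we get $\E|\cT|\le14+4/\delta\le14+M\le8M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:size}, the tree is almost surely finite and $\E|\cL|\le8M$.
Given the grid, the tree is $\eps/2$-differentially private by \cite[Corollary~1]{zhang2016}; see Proposition~\ref{prop:privacy}.
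Given the tree, $n\widetilde\nu$ consists of the leaf counts plus independent $\Lap(2/\eps)$ noise, which costs another $\eps/2$.
The rest is post-processing.
\end{proof}

\subsection{Errors at a single depth}

\begin{lemma}[Resolution error]\label{lem:resolution}
For every $k\ge1$, we have $\E\|\mu_n-\nu\|_k\le2\delta kN_k$.
\end{lemma}

\begin{proof}
Fix the grid.
The probability measures $\mu_n$ and $\nu$ give the same mass to every node of $\cT$, so
\[
    \|\mu_n-\nu\|_k=2\sum_{R\in\cD_k}\bigl(\mu_n(R)-\nu(R)\bigr)_+\le2\sum_{R\in\cD_k}\mu_n(R)\,\mathbf 1_{\{R\notin\cT\}} .
\]
Take $R\in\cD_k$ and write $\mu_n(R)=w\delta$.
Its ancestor $Q$ of depth $i$ has mass at least $w\delta$, so $Q$ can fail \eqref{eq:test} only if $\xi_Q\le(i-w)\delta$.
By \eqref{eq:tails},
\[
    \Prob\{R\notin\cT\}\le\sum_{i<k}2^{i-w-1}\le2^{k-w-1}.
\]
It follows that $w\,\Prob\{R\notin\cT\}\le k$.
This is trivial for $w\le k$, and for $w=k+u$ with $u>0$ we have $(k+u)2^{-1-u}\le k(1+u)2^{-(1+u)}\le k$.
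So each occupied cell contributes at most $2\delta k$ in expectation.
Now average over the grid.
\end{proof}

\begin{lemma}[Noise error]\label{lem:noise}
For every $k\ge1$, we have $\E\|\widetilde\nu-\nu\|_k\le8\,(\E|\cT_k|/M)^{1/2}$.
\end{lemma}

\begin{proof}
Fix the grid and the tree, and let $m_R$ be the number of points $y_Q$ in $R\in\cD_k$.
Then $\sum_Rm_R\le|\cT|$.
At most $|\cT_k|$ of the $m_R$ are nonzero, because such an $R$ either belongs to $\cT_k$ or contains the point $y_Q$ of a leaf of depth less than $k$.
The variable $(\widetilde\nu-\nu)(R)$ is centered with variance $8m_R/M^2$.
So by Cauchy--Schwarz the conditional expectation of $\|\widetilde\nu-\nu\|_k$ is at most
\[
    \frac{\sqrt8}{M}\sum_{R\in\cD_k}\sqrt{m_R}\le\frac{\sqrt8}{M}\sqrt{|\cT|\,|\cT_k|}.
\]
Take expectations, apply Cauchy--Schwarz again, and use $\E|\cT|\le8M$.
\end{proof}

\subsection{Summing over the depths}

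\begin{theorem}[Accuracy for an arbitrary data set]\label{thm:master}
Put $u_j=\min\{1,\,djN_{dj}/M\}$ and $v_j=\min\{u_j,\,2^{dj}/M\}$.
On either grid,
\begin{equation}\label{eq:master}
    \E W_1(\mu_n,\widehat\nu)
    \le C\sqrt d\,\sum_{j\ge1}2^{-j}\bigl(u_j+\sqrt{v_j}\bigr)
    \le2C\sqrt d\,\sum_{j\ge1}2^{-j}\sqrt{u_j}.
\end{equation}
\end{theorem}

\begin{proof}
Let $k=dj$.
Lemma~\ref{lem:resolution} and the trivial bound $\|\mu_n-\nu\|_k\le2$ give $\E\|\mu_n-\nu\|_k\le9u_j$.
Lemma~\ref{lem:size} and the trivial bound $|\cT_k|\le2^{k+1}$ give $\E|\cT_k|\le8Mv_j$, so $\E\|\widetilde\nu-\nu\|_k\le23\sqrt{v_j}$ by Lemma~\ref{lem:noise}.
Now apply Lemma~\ref{lem:dyadic} to both terms of \eqref{eq:split}.
The last inequality holds because $v_j\le u_j\le1$.
\end{proof}

\begin{corollary}[Power-law occupancy]\label{cor:power}
Let $2<s\le d$ and $B\ge1$.
Suppose that $N_{dj}\le B2^{sj}$ for every $j\ge1$ such that $B2^{sj}\le M$.
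Then
\[
    \E W_1(\mu_n,\widehat\nu)\le\frac{Cs}{s-2}\,\sqrt d\;a,
    \qquad\text{where }a=\left(\frac{Bd\log_2M}{sM}\right)^{1/s}.
\]
\end{corollary}

\begin{proof}
We have $u_j\le(2^ja)^s$ for all $j\ge1$.
Indeed, if $B2^{sj}\le M$, this follows from the hypothesis and $sj\le\log_2M$.
Otherwise $(2^ja)^s\ge1$, because $d\log_2M\ge s$.
Hence
\[
    \sum_{j\ge1}2^{-j}\sqrt{u_j}
    \le\sum_{j:\,2^ja\ge1}2^{-j}+a\sum_{j:\,2^ja<1}(2^ja)^{s/2-1}
    \le2a+\frac a{1-2^{1-s/2}}
    \le\frac{3sa}{s-2}.
    \qedhere
\]
\end{proof}

On the fixed grid, the case $B=A$ is the occupancy form of He's result \cite[Theorem~5.9]{he2026}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We use only $N_{dj}\le2^{dj}$.
For $d\ge3$, apply Corollary~\ref{cor:power} with $B=1$ and $s=d$.
For $d=1$, the last sum in \eqref{eq:master} is at most $M^{-1/2}\sum_j\sqrt j\,2^{-j/2}\le CM^{-1/2}$.
For $d=2$, let $J=\lceil\frac12\log_2M\rceil$, so that $\sqrt M\le2^J\le2\sqrt M$ and $J\le\log_2M$.
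The first sum in \eqref{eq:master} is at most
\[
    \sum_{j\le J}\left(\frac{2J\,2^j}{M}+\frac1{\sqrt M}\right)+2\sum_{j>J}2^{-j}\le\frac{9J+2}{\sqrt M}.
    \qedhere
\]
\end{proof}

\section{Randomly shifted partitions}\label{sec:shift}

It remains to pass from covering numbers to occupied cells.

\begin{lemma}[Occupancy of the shifted grid]\label{lem:shift}
On the shifted grid, $N_{dj}\le(1+2^jr)^d\,N(X,r)$ for all $j\ge1$ and $r>0$.
\end{lemma}

\begin{proof}
The cells of $\cD_{dj}$ belong to the grid with vertices $h\mathbb Z^d-U$, where $h=2^{1-j}$.
Since $1/h$ is an integer, the coordinates of $U$ are independent and uniform modulo $h$.
In each coordinate, a fixed interval of length $2r$ contains $2r/h$ grid points on average, so it meets $1+2r/h=1+2^jr$ grid intervals on average.
By independence, a fixed cube of side $2r$ meets at most $(1+2^jr)^d$ cells on average.
The data are covered by $N(X,r)$ such cubes.
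\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $B=A(ed/s)^s$, and take $j\ge1$ with $B2^{sj}\le M$.
The radius $r=(s/d)2^{-j}$ satisfies $r\le1$ and $Ar^{-s}=e^{-s}B2^{sj}\le M$, so the covering hypothesis applies to it.
Lemma~\ref{lem:shift} gives
\[
    N_{dj}\le(1+s/d)^d\,Ar^{-s}\le e^sAr^{-s}=B2^{sj}.
\]
Corollary~\ref{cor:power} now gives the claim, since $B^{1/s}=(ed/s)A^{1/s}$.
\end{proof}

\begin{remark}[Keeping $n$ private]\label{rem:n}
After multiplication by $n$, lines 1--3 of Algorithm~\ref{alg:main} involve only counts and $\eps$, and they produce $n\widetilde\nu$.
So only line~4 needs $n$.
To avoid this, let $\bar\nu$ be a nonnegative measure on $\{y_Q\}$ nearest to $\widetilde\nu$ in $\|\cdot\|_\cF$, and return $\widehat\nu=\bar\nu/\bar\nu(\Omega)$, or a point mass at some $y_Q$ if $\bar\nu=0$.
By homogeneity, this can be computed from $n\widetilde\nu$ alone.
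Testing against the constant function $\sqrt d$ gives
\[
    \|\widehat\nu-\bar\nu\|_\cF=\sqrt d\,|1-\bar\nu(\Omega)|\le\|\nu-\bar\nu\|_\cF\le2\|\widetilde\nu-\nu\|_\cF .
\]
Thus \eqref{eq:split} holds with $4$ in place of $2$, and Theorem~\ref{thm:main} holds for this variant too.
\end{remark}

\appendix

\section{Privacy of the PrivTree partition}\label{app:privacy}

The result below is \cite[Corollary~1]{zhang2016} for binary trees.
The proof is theirs, written in differential form.

\begin{proposition}\label{prop:privacy}
For every fixed root $Q_0$, the tree $\cT$ is $\eps/2$-differentially private.
\end{proposition}

\begin{proof}
The argument of Lemma~\ref{lem:size} shows that $\cT$ is almost surely finite for a data set of any size.
So it suffices to compare the probabilities of one finite tree $\tau$.
For a cell $Q$ of depth $k$ containing $c_Q$ data points, put $t_Q=\eps c_Q/6-k\log2$.
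The cell passes with probability $\pi(t_Q)$, where $\pi(t)=F(\max\{t,-\log2\})$ and $F$ is the distribution function of $\Lap(1)$.
Hence
\[
    \Prob\{\cT=\tau\}=\prod_{Q\text{ internal in }\tau}\pi(t_Q)\prod_{Q\text{ leaf of }\tau}\bigl(1-\pi(t_Q)\bigr).
\]
A new data point raises $t_Q$ by $\eps/6$ along one root-to-leaf path.
Raise these values continuously at unit speed, and differentiate the logarithm of the product, which is continuous and piecewise smooth.

The leaf contributes $-\pi'/(1-\pi)\in[-1,0]$.
An internal node contributes $\pi'(t)/\pi(t)\ge0$, which vanishes for $t<-\log2$ and is at most $\min\{1,e^{-t}\}$ otherwise.
The values of $t$ drop by at least $\log2$ at each step down the path, so each interval $[i\log2,(i+1)\log2)$ contains at most one of them.
The internal nodes therefore contribute at most $1+\sum_{i\ge0}2^{-i}=3$.
So $\log\Prob\{\cT=\tau\}$ changes by at most $3\cdot\eps/6=\eps/2$.
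\end{proof}

\end{document}
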